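\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\uid}{\overline{\dim}_\theta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}

\title[Characterising conformal box-counting dimension]{A characterisation of conformal box-counting dimension with applications to Mandelbrot percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
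Fraser and Tyson proved that a doubling space of quasi-Hausdorff dimension less than one has vanishing conformal Assouad spectrum. We replace their hypothesis by a necessary and sufficient condition on chains of points, valid for all totally bounded spaces. We then pass from the value zero to all values: the conformal box-counting and Hausdorff dimensions of any bounded doubling space are critical exponents of a weighted discrete modulus. We also prove Kovalev's theorem for quasi-Assouad dimension. As an application, the conformal Hausdorff, box-counting and quasi-Assouad dimensions of Mandelbrot percolation are almost surely equal to a single constant, which vanishes exactly in the totally disconnected phase.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Conformal dimension measures how far a quasisymmetric change of metric can lower the dimension of a space. It is seldom computable, but Kovalev \cite{Kov} found a general principle: a Hausdorff or box-counting dimension less than one can be made arbitrarily small. Fraser and Tyson \cite{FT} extended this principle to the intermediate dimensions and deduced a new sufficient condition for conformal box-counting dimension to vanish. That condition is not necessary, and it gives no information about nonzero values. This paper removes both limitations.

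\subsection{Notions of metric dimension}

Let $(X,d)$ be totally bounded. Write $N(E,r)$ for the least number of sets of diameter at most $r$ that cover $E$, and $\dim_H$, $\ubd$, $\dim_A$ for Hausdorff, upper box-counting and Assouad dimension. Let $0<\theta<1$.

The \emph{intermediate dimension} $\uid X$ is the infimum of those $s$ such that, for all small $\delta$, there is a cover of $X$ by balls with radii $h_i\in[\delta^{1/\theta},\delta]$ and $\sum h_i^s\le1$; compare \cite[Section 3.3]{FT}. The \emph{Assouad spectrum} $\dim_A^\theta X$ is the infimum of those $s$ such that $N(B(x,R),r)\le C(R/r)^s$ whenever $r\le R^{1/\theta}\le1$. The \emph{quasi-Hausdorff} and \emph{quasi-Assouad dimensions} are $\dim_{qH}X=\lim_{\theta\to0}\uid X$ and $\dim_{qA}X=\lim_{\theta\to1}\dim_A^\theta X$. The definitions give
\begin{gather}
\dim_H\le\dim_{qH}\le\uid\le\ubd\le\dim_A^\theta\le\dim_{qA}\le\dim_A,\label{eq:order}\\
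\theta\,\ubd\le\uid,\qquad(1-\theta)\dim_A^\theta\le\ubd.\label{eq:reverse}
\end{gather}
The first inequality in \eqref{eq:reverse} holds because the covers above have at most $\delta^{-s/\theta}$ members.

For a second metric $d'$ on $X$, write $d'\sim d$ if the identity map is quasisymmetric. This means that
\[
d'(x,y)/d'(x,z)\le\eta\big(d(x,y)/d(x,z)\big)\qquad(x\ne z)
\]
for some homeomorphism $\eta$ of $[0,\infty)$. Each dimension in \eqref{eq:order} has a conformal version $C\dim X=\inf_{d'\sim d}\dim(X,d')$.

\subsection{Vanishing of conformal dimension}

Our starting point is the following result, \cite[Theorems 1.1 and 1.2]{FT}.

\begin{thm}[Fraser--Tyson]\label{th:FT}
Let $X$ be totally bounded. If $\uid X<1$, then $C\uid X=0$. If $X$ is doubling and $\dim_{qH}X<1$, then $C\dim_A^\theta X=0$ for all $\theta$, and so $C\ubd X=0$.
\end{thm}

An \emph{$\eps$-chain} from $x$ to $y\ne x$ is a sequence $x=x_0,\dots,x_m=y$ with $0<d(x_{i-1},x_i)\le\eps\,d(x,y)$. Its \emph{links} are the pairs $\{x_{i-1},x_i\}$.

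\begin{defn}
A \emph{density} on $X$ is a symmetric positive function $V$ on pairs of distinct points such that, for each $t\ge1$, there is $C(t)$ with
\[
V(x,y)\le C(t)V(x,z)\quad\text{whenever}\quad t^{-1}\le d(x,y)/d(x,z)\le t.
\]
It is \emph{descending} if for every $T>1$ there is $\eps>0$ such that, for all $x\ne y$, every $\eps$-chain from $x$ to $y$ has a link $e$ with $V(e)\le V(x,y)/T$.
\end{defn}

\begin{thm}\label{th:zero}
For a totally bounded metric space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $C\ubd X=0$.
\item[(ii)] $C\dim_A^\theta X=0$ for all $0<\theta<1$.
\item[(iii)] $C\dim_{qH}X<1$.
\item[(iv)] $C\ubd X<\infty$, and $X$ has a descending density with $\inf V>0$.
\end{itemize}
\end{thm}

The equivalence of (i)--(iii) is implicit in \cite{FT}; the new content is (iv). Its finiteness clause is automatic when $\ubd X<\infty$, in particular for doubling spaces, and (iv) then refers only to the given metric. The constant density is descending precisely when $X$ is uniformly disconnected. The hypothesis $\dim_{qH}X<1$ supplies a different descending density, a Riesz potential. Our proof does not use Theorem \ref{th:FT}.

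Fraser and Tyson leave open whether (ii) forces $C\dim_{qA}X=0$; see \cite[Question 8.1]{FT}. It does not, but the analogue of Kovalev's theorem is true. For Assouad dimension, that analogue is due to Tyson \cite{Tys}.

\begin{thm}\label{th:qA}
If $X$ is totally bounded and $\dim_{qA}X<1$, then $C\dim_{qA}X=0$. On the other hand, for every $\beta>0$ the set $E_\beta=\{m^{-\beta}:m\ge1\}\cup\{0\}$ satisfies $C\dim_{qA}E_\beta=1$ and $C\dim_A^\theta E_\beta=0$ for all $\theta$.
\end{thm}

\subsection{The full range of values}

For each $r>0$ fix a maximal $r$-separated set $X_r\subset X$. Let $G_r$ be the graph on $X_r$ that joins distinct points at distance at most $4r$. Given a density $V$, points $x\ne y$, $R=d(x,y)$ and $0<\eps<1/4$, put
\[
\Mod_s^V(x,y;\eps)=\inf_\rho\sum_e\rho(e)^sV(e).
\]
The infimum is over functions $\rho\ge0$ on the edges of $G_{\eps R}$ whose sum along every edge path from $B(x,R)$ to $X\setminus B(x,2R)$ is at least one. We call $V$ \emph{$s$-contracting} if
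\[
\lim_{\eps\to0}\ \sup_{x\ne y}\frac{\Mod_s^V(x,y;\eps)}{V(x,y)}=0.
\]

\begin{thm}\label{th:range}
Let $X$ be bounded and doubling. Each conformal dimension below is the infimum of those $s>0$ for which $X$ has an $s$-contracting density $V$ with the stated property.
\begin{itemize}
\item[(a)] $C\dim_HX$: \ $\limsup_{y\to x}V(x,y)>0$ at every non-isolated point $x$.
\item[(b)] $C\ubd X$: \ $\inf V>0$.
\item[(c)] $C\dim_{qA}X$, if $X$ is uniformly perfect: \ $\inf V>0$, and $V\le C_\delta\,d^{-\delta}$ for every $\delta>0$.
\end{itemize}
\end{thm}

The model for this result is the theorem of Carrasco Piaggio \cite{CP} and Keith--Kleiner, extended by Murugan \cite{Mur}. Up to the choice of discrete modulus, it says that the single density $V\equiv1$ yields $C\dim_AX$. Eriksson-Bique \cite{EB} showed that the same exponent equals $C\dim_HX$ for quasi-self-similar spaces. Theorem \ref{th:range} assumes no self-similarity.

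\subsection{Mandelbrot percolation}

Let $F\subset[0,1]^n$ be Mandelbrot percolation with base $M\ge2$ and retention probability $M^{-n}<p<1$. Almost surely on non-extinction, $\dim_HF=\ubd F=n+\log_Mp$. Rossi and Suomala \cite{RS} proved that $C\dim_HF$ is then almost surely a constant smaller than $\dim_HF$. Theorem \ref{th:FT} applies only when $p<M^{1-n}$.

\begin{thm}\label{th:perc}
There is a constant $s^*=s^*(n,M,p)$ such that, almost surely on non-extinction,
\[
C\dim_HF=C\ubd F=C\dim_{qA}F=s^*.
\]
If $F$ is almost surely totally disconnected, then $s^*=0$. Otherwise $1\le s^*<\dim_HF$.
\end{thm}

By \eqref{eq:order}, all conformal intermediate dimensions and the conformal Assouad spectrum also equal $s^*$. This constant is the critical exponent of an expected discrete modulus; see \eqref{eq:formula}. The theorem answers \cite[Questions 8.3 and 8.4]{FT} affirmatively. For $n=M=2$ the totally disconnected phase includes all $p<0.881$ \cite{CCD,Mee,Don}. Vanishing therefore persists beyond dimension $1.8$, whereas Theorem \ref{th:FT} stops at $p=1/2$.

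Our method also answers \cite[Question 8.2]{FT}: Example \ref{ex:BM} is a full Bedford--McMullen carpet that is not minimal for conformal Hausdorff dimension.

\subsection{Outline of the paper}

Section \ref{sec:back} fixes notation. Section \ref{sec:metric} constructs quasisymmetric metrics from weights, and every upper bound in the paper comes from this construction. Section \ref{sec:zero} proves Theorems \ref{th:zero} and \ref{th:qA}, Section \ref{sec:range} proves Theorem \ref{th:range}, and Section \ref{sec:perc} proves Theorem \ref{th:perc}. Section \ref{sec:open} lists what remains open.

\section{Background and notation}\label{sec:back}

Spaces have at least two points and balls are closed. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. When $d'\sim d$, primes indicate quantities measured in $d'$, and $\eta$ is a distortion function for both the identity and its inverse. An \emph{$r$-path} is a finite sequence of points whose consecutive distances are at most $r$.

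Treating the cases $r\le R^{1/\theta}$ and $r>R^{1/\theta}$ separately, one sees that $\dim_{qA}X$ is the infimum of those $s$ such that, for every $\delta>0$,
\begin{equation}\label{eq:qA}
N(B(x,R),r)\le C_\delta R^{-\delta}(R/r)^s\qquad(x\in X,\ 0<r\le R\le1).
\end{equation}

\subsection{Densities}

Products and real powers of densities are densities. If $d'\sim d$, then $d'$ is a density, and $d$ and $d'$ have the same densities.

\begin{lem}\label{lem:pairs}
Suppose that $d(x,u)\le t\,d(x,y)$.
\begin{itemize}
\item[(a)] If $V$ is a density and $t^{-1}\le d(u,v)/d(x,y)\le t$, then $V(u,v)\approx V(x,y)$.
\item[(b)] If $d'\sim d$ and $d(u,v)\le\eps\,d(x,y)$, then $d'(u,v)\lesssim\eta(2\eps)\,d'(x,y)$.
\end{itemize}
The constants depend only on $t$ and on $V$ or $\eta$.
\end{lem}

\begin{proof}
Some $w\in\{x,y\}$ satisfies $\frac12\le d(u,w)/d(x,y)\le t+1$. Hence $V(x,y)\approx V(u,w)$, and likewise for $d'$. Now compare the pairs $\{u,v\}$ and $\{u,w\}$.
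\end{proof}

We say that $x$ is \emph{$t$-branching at scale $r$} if $r/t\le d(x,y)\le tr$ for some $y$. Every point of $B(x,tr)$ is then $2t$-branching at scale $r$.

Given $x$ and $r$, choose $x'\ne x$ minimising $\max\{d(x,x')/r,\,r/d(x,x')\}$ to within a factor two, and set $V_r(x)=V(x,x')$. By Lemma \ref{lem:pairs},
\begin{equation}\label{eq:Vr}
V_r(x)\approx V(u,v)\quad\text{if }d(x,u)\le tr\text{ and }r/t\le d(u,v)\le tr,
\end{equation}
with constants depending only on $t$ and $V$.

\subsection{Potentials}

For a finite nonzero measure $\mu$ on $X\times[0,\infty)$ and $\alpha>0$, let
\[
U_\alpha^\mu(x,y)=\int\big(d(x,y)+h+d(z,\{x,y\})\big)^{-\alpha}\,d\mu(z,h).
\]
The integrand is comparable to $(d(x,y)+h+d(z,x))^{-\alpha}$, so $U_\alpha^\mu$ is a density.

Suppose that $\diam X=1$ and $\ubd X<\beta$. Let $\mu_\beta$ place mass $2^{-j\beta}$ at $(z,2^{-j})$ for each $j\ge0$ and each $z$ in a maximal $2^{-j}$-separated set. This measure is finite. If $\dim_{qA}X<\beta$, then summing \eqref{eq:qA} over $j$ gives
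\begin{equation}\label{eq:mass}
\mu_\beta\big(B(x,R)\times[0,R]\big)\le C_\delta R^{\beta-\delta}\qquad(x\in X,\ R>0,\ 0<\delta<\beta).
\end{equation}

\section{Quasisymmetric metrics from weights}\label{sec:metric}

Assume that $\diam X\le1$. Fix an integer $a\ge6$ and put $r_k=a^{-k}$. Consider functions $\sigma_k:X\to(0,\frac12]$, $k\ge1$, with the following properties.
\begin{itemize}
\item[(W1)] $\sum_{i=0}^m\sigma_k(y_i)\ge1$ for every $2r_k$-path $y_0,\dots,y_m$ with $d(y_0,y_m)\ge r_{k-1}/2$.
\item[(W2)] For each $t\ge1$ there is $\lambda(t)\in(0,\frac12]$ such that $\sigma_k(x)\ge\lambda(t)$ whenever $x$ is $t$-branching at scale $r_k$.
\end{itemize}
Set
\[
\sigma_k^*(x)=\sup_{B(x,6r_k)}\sigma_k,\qquad\Pi_{k,l}(x)=\prod_{j=k+1}^l\sigma_j^*(x)\le2^{k-l}.
\]

\begin{prop}\label{prop:metric}
There is a metric $d'\sim d$ such that, whenever $0\le k\le l$, $d(x,y)\le4r_l$ and $d(x,z)>r_{k+1}$,
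\begin{equation}\label{eq:metric}
d'(x,y)\lesssim\Pi_{0,l}(x)\qquad\text{and}\qquad d'(x,y)\lesssim\Pi_{k,l}(x)\,d'(x,z).
\end{equation}
\end{prop}

Constructions of this type go back to Carrasco Piaggio \cite{CP}. Miller and Tian \cite{MT} and Qiu and Wang \cite{QW} gave versions for non-doubling spaces. Those versions bound the weights below by a constant, and so produce only power quasisymmetries. We need the weaker condition (W2) for spaces that are not uniformly perfect, and we give a direct proof.

\begin{proof}
\emph{Step 1: prescribing diameters.} Put $K=1/\lambda(4)$. Let $n_k(y,y')\in\{0,1,\dots,\infty\}$ be the least number of steps in a $2r_k$-path from $y$ to $y'$. Define $\pi_0\equiv1$ and
\[
\tilde\pi_k(y)=\sigma_k(y)\sup_{B(y,r_{k-1})}\pi_{k-1},\qquad\pi_k(y)=\sup_{y'\in X}K^{-n_k(y,y')}\tilde\pi_k(y').
\]
Then $0<\tilde\pi_k\le\pi_k\le1$ and $\pi_k(y')\le K^{n_k(y,y')}\pi_k(y)$.

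Suppose that $3\le n=n_k(y,y')<\infty$. Then $y$ is $4$-branching at scale $r_k$, so $\tilde\pi_k(y)\ge K^{-1}\pi_{k-1}(y)$. Since $n_{k-1}(y,y')\le\lceil n/a\rceil$,
\[
\tilde\pi_k(y')\le K\pi_{k-1}(y')\le K^{2+\lceil n/a\rceil}\tilde\pi_k(y)\le K^n\tilde\pi_k(y).
\]
Such points $y'$ can therefore be omitted from the supremum, and $\pi_k(y)\le\sup_{B(y,4r_k)}\tilde\pi_k$.

Let $P_k(x)=\sup_{B(x,2r_k)}\pi_k$. As $r_{k-1}+6r_k\le2r_{k-1}$, we obtain
\begin{equation}\label{eq:P}
\pi_k\le P_k\le K\pi_k,\qquad P_k\le\sigma_k^*P_{k-1}.
\end{equation}
Moreover, $\pi_k\ge\sigma_k\pi_{k-1}$ gives
\begin{equation}\label{eq:Plow}
P_k(x)\ge K^{-1}\lambda(t)P_{k-1}(x)\quad\text{if $x$ is $t$-branching at scale $r_k$.}
\end{equation}

\emph{Step 2: the metric.} A pair $\{x,y\}$ has \emph{level} $k$ if $r_{k+1}<d(x,y)\le r_k$. For such a pair put $q(x,y)=\max\{\pi_k(x),\pi_k(y)\}$, and put $q(x,x)=0$. Let $d'(x,y)$ be the infimum of $\sum q(x_{i-1},x_i)$ over finite sequences from $x$ to $y$. We claim that
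\begin{equation}\label{eq:chain}
d(x_0,x_m)>r_k\quad\Longrightarrow\quad\sum_{i=1}^mq(x_{i-1},x_i)\ge K^{-1}\pi_k(x_0).
\end{equation}

We use induction on $m$, for all $k$ at once. We may assume that $x_i\in B(x_0,r_k)$ for $i<m$. If some pair $\{x_i,x_{i+1}\}$ has level $l\le k$, as happens when $m=1$, then \eqref{eq:P} gives
\[
q(x_i,x_{i+1})\ge K^{-1}P_l(x_i)\ge K^{-1}P_k(x_i)\ge K^{-1}\pi_k(x_0).
\]
Otherwise all steps have length at most $r_{k+1}$. Let $y_0=x_0$, and let $y_{j+1}$ be the first later term outside $B(y_j,r_{k+1})$, for as long as there is one. Call the last point obtained $y_J$. Then $y_0,\dots,y_J$ is a $2r_{k+1}$-path, and
\[
d(y_0,y_{J-1})>r_k-3r_{k+1}\ge r_k/2.
\]
In particular $J\ge2$, so the induction hypothesis applies to each segment from $y_j$ to $y_{j+1}$. By (W1), the sum in \eqref{eq:chain} is at least
\[
K^{-1}\sum_{j<J}\pi_{k+1}(y_j)\ge K^{-1}\pi_k(x_0)\sum_{j<J}\sigma_{k+1}(y_j)\ge K^{-1}\pi_k(x_0).
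\]
This proves the claim.

If $\{x,y\}$ has level $k$, then $x$ is $a$-branching at scale $r_{k+1}$. By \eqref{eq:P}--\eqref{eq:chain},
\begin{equation}\label{eq:comp}
K^{-3}\lambda(a)P_k(x)\le d'(x,y)\le P_k(x).
\end{equation}
Thus $d'$ is a metric. If $d(x,y)\le4r_l$, then $d'(x,y)\le K^2P_l(x)$; when the level is $l-1$, this uses \eqref{eq:Plow} with $t=4$. Now \eqref{eq:metric} follows from \eqref{eq:P} and \eqref{eq:comp}.

\emph{Step 3: quasisymmetry.} Let $\{x,y\}$ and $\{x,z\}$ have levels $l$ and $k$, and put $t=d(x,y)/d(x,z)$. Then $k-l<1+\log_at$. If $l\ge k$, then $d'(x,y)/d'(x,z)\lesssim2^{k-l}$. If $l<k$, then $x$ is $a^{k-l}$-branching at the scales $r_{l+1},\dots,r_k$, and \eqref{eq:Plow} bounds the ratio by $C(K/\lambda(a^{k-l}))^{k-l}$. So the ratio is bounded by a locally bounded function of $t$ which tends to zero as $t\to0$. Hence $d'\sim d$.
\end{proof}

The next two lemmas estimate the dimensions of this metric.

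\begin{lem}\label{lem:qA}
Let $s>0$. Suppose that for every $\delta>0$ there is $C_\delta$ with the following property. If $2r_{k+1}<\diam E\le2r_k$ and $0<\tau<1$, then $E$ is covered by at most $C_\delta r_k^{-\delta}\tau^{-s}$ sets $S$, each having some $l\ge k$ with $\diam S\le4r_l$ and $\Pi_{k,l}\le\tau$ on $S\cap E$. Then $\dim_{qA}(X,d')\le s$.
\end{lem}

\begin{proof}
Let $E$ be a $d'$-ball of radius $R$ with $\Delta=\diam'E>0$, and choose $k$ as in the statement. Every $x\in E$ has some $z\in E$ with $d(x,z)>r_{k+1}$. Hence \eqref{eq:metric} gives $\diam'(S\cap E)\lesssim\tau\Delta$, and also $\Delta\lesssim2^{-k}$. With $\delta'=\delta\log_2a<s$ and $r<\Delta$, we find
\[
N'(E,r)\lesssim\Delta^{-\delta'}(\Delta/r)^s\lesssim R^{-\delta'}(R/r)^s.
\]
This is \eqref{eq:qA}.
\end{proof}

A \emph{tree of cells} consists of finite indexed families $\cT_k$, $k\ge0$, of subsets of $X$ of diameter at most $4r_k$. The family $\cT_0$ covers $X$, each cell of $\cT_{k+1}$ has one parent in $\cT_k$, and each cell is the union of its boundedly many children.

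For $k\ge1$ and $S\in\cT_k$, fix a number $W(S)$ with $\sup_S\sigma_k^*\le W(S)\le\frac12$. If $S'$ is $S$ or a descendant of $S$, let $W(S,S')$ be the product of $W$ along the line of descent, including $S'$ and excluding $S$. Put $Z(S)=\sum_{S'}W(S,S')^s$.

\begin{lem}\label{lem:tree}
If $Z$ is finite on $\cT_0$, then $\ubd(X,d')\le s$. Suppose also that each set of diameter at most $2r_k$ meets boundedly many cells of $\cT_k$, and that $\max_{\cT_k}Z\le C_\delta r_k^{-\delta}$ for all $k$ and all $\delta>0$. Then $\dim_{qA}(X,d')\le s$.
\end{lem}

\begin{proof}
Let $S\in\cT_k$ and $\tau<1$. At most $Z(S)\tau^{-s}$ cells $S'$ have $W(S,S')>\tau$. Since $W\le\frac12$, the set $S$ is covered by those of their children $S''$ for which $W(S,S'')\le\tau$. If $S''\in\cT_l$, then $\Pi_{k,l}\le\tau$ on $S''$. Apply \eqref{eq:metric} with $k=0$ for the first assertion, and Lemma \ref{lem:qA} for the second.
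\end{proof}

\section{Descending densities and vanishing conformal dimension}\label{sec:zero}

\begin{lem}\label{lem:inv}
If $d'\sim d$, then a density that is descending for $d'$ is descending for $d$.
\end{lem}

\begin{proof}
Take an $\eps$-chain for $d$ from $x$ to $y$, with $\eps\le1$. Stop it at the first point $y'$ with $d(x,y')\ge d(x,y)$. Then $d(x,y')\le2d(x,y)$, so $V(x,y')\approx V(x,y)$. By Lemma \ref{lem:pairs}(b), the stopped chain is a $C\eta(2\eps)$-chain for $d'$.
\end{proof}

The threshold one in Kovalev's theorem enters through the integrability of $|u|^{-\alpha}$ in the next proof.

\begin{prop}\label{prop:riesz}
If $0<\alpha<1$ and $\gamma>0$, then $V=d^\gamma U_\alpha^\mu$ is descending.
\end{prop}

\begin{proof}
Take an $\eps$-chain from $x$ to $y$ and put $R=d(x,y)$. For $0\le u<R$, let $e(u)$ be the first link $\{x_{i-1},x_i\}$ with $d(x,x_i)>u$. Then $d(x,x_{i-1})\le u$, so for every $z$,
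\[
d(x_{i-1},x_i)+d(z,e(u))\ge|u-d(x,z)|.
\]
For $h,b\ge0$ we have
\[
\frac1R\int_0^R(h+|u-b|)^{-\alpha}\,du\le C_\alpha(R+h+b)^{-\alpha},
\]
as one sees by separating the cases $h+b\le2R$ and $h+b>2R$. By Fubini's theorem, the mean of $U_\alpha^\mu(e(u))$ over $u$ is at most $C_\alpha U_\alpha^\mu(x,y)$. Some link $e$ therefore satisfies $V(e)\le C_\alpha\eps^\gamma V(x,y)$.
\end{proof}

\begin{prop}\label{prop:desc}
Let $\diam X\le1$, let $V$ be descending, and let $A>0$. There are an integer $a$, a number $b>0$, and weights satisfying \textup{(W1)} and \textup{(W2)} such that
\begin{equation}\label{eq:desc}
\Pi_{k,l}(x)\le\Big(\frac{r_l}{r_k}\Big)^A\Big(\frac{V_{r_k}(x)}{V_{r_l}(x)}\Big)^b\qquad(x\in X,\ k\le l).
\end{equation}
\end{prop}

\begin{proof}
We claim that, if $a$ is large, every path as in (W1) contains two distinct points $y$ such that
\begin{equation}\label{eq:drop}
V_{r_{k-1}}(x)\ge2V_{r_k}(x)\quad\text{for all }x\in B(y,6r_k).
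\end{equation}
Let $z_0=y_0$, and let $z_{j+1}$ be the first later point of the path outside $B(z_j,r_k)$. Stop at the first $J$ with $d(z_0,z_J)\ge r_{k-1}/4$. This produces a $(12/a)$-chain with link lengths in $[r_k,3r_k]$ and with $d(z_0,z_J)\le r_{k-1}$.

Given $T$, for large $a$ some link $e$ has $V(e)\le V(z_0,z_J)/T$. If $d(x,e)\le6r_k$, then \eqref{eq:Vr} gives
\[
V_{r_k}(x)\le CV(e),\qquad V(z_0,z_J)\le CV_{r_{k-1}}(x),
\]
with $C$ independent of $a$. Taking $T=2C^2$ proves \eqref{eq:drop} at both ends of $e$.

Fix such an $a$, choose $b$ with $2^b\ge a^A$, and define
\[
\sigma_k(y)=\min\Big\{\frac12,\ a^{-A}\inf_{x\in B(y,6r_k)}\Big(\frac{V_{r_{k-1}}(x)}{V_{r_k}(x)}\Big)^b\Big\}.
\]
The claim gives (W1), and \eqref{eq:Vr} gives positivity and (W2). Finally, $\sigma_k^*\le a^{-A}(V_{r_{k-1}}/V_{r_k})^b$, and these bounds telescope to \eqref{eq:desc}.
\end{proof}

\subsection{Proof of Theorem \ref{th:zero}}

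By \eqref{eq:order} and \eqref{eq:reverse}, (i) and (ii) are equivalent and imply (iii). By Lemma \ref{lem:inv}, we may change the metric quasisymmetrically in proving the other implications.

(iii)$\Rightarrow$(iv). We may assume that $\uid X<\beta_0<\beta<\alpha<1$ for some $\theta$. Then $\ubd X<\infty$ by \eqref{eq:reverse}. For each large $j$, cover $X$ by balls $B(z,h)$ with $2^{-j/\theta}\le h\le2^{-j}$ and $\sum h^{\beta_0}\le1$. Let $\mu$ place mass $h^\beta$ at $(z,h)$ for each of these balls. Its total mass is at most $\sum_j2^{-j(\beta-\beta_0)}<\infty$.

Suppose that $r=d(x,y)$ is small, and let $j$ be largest with $2^{-j/\theta}\ge r$. Then $x$ lies in a ball of the $j$th cover, whose radius satisfies $r\le h\le2r^\theta$. Hence
\[
U_\alpha^\mu(x,y)\ge h^\beta(3h)^{-\alpha}\gtrsim r^{-\theta(\alpha-\beta)}.
\]
Since $U_\alpha^\mu$ is bounded away from zero, this bound holds for all $r$. So $V=d^{\theta(\alpha-\beta)}U_\alpha^\mu$ has $\inf V>0$, and it is descending by Proposition \ref{prop:riesz}.

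(iv)$\Rightarrow$(i). We may assume that $\ubd X<\infty$ and $\diam X=1$. Then $V_1$ is bounded above, by \eqref{eq:Vr}, and every $V_r$ is at least $\inf V$. For any $A>0$, Propositions \ref{prop:desc} and \ref{prop:metric} give $d'\sim d$ with $d'\lesssim d^A$. Therefore $\ubd(X,d')\le A^{-1}\ubd X$. \qed

\subsection{Proof of Theorem \ref{th:qA}}

Assume that $\diam X=1$ and $\dim_{qA}X<\beta<\alpha<1$. Let $V=d^{\alpha-\beta}U_\alpha^{\mu_\beta}$, which is descending. An atom near $x$ with $2^{-j}\approx d(x,y)$ shows that $V\gtrsim1$. Summing \eqref{eq:mass} over dyadic $R\ge d(x,y)$ shows that $V\le C_\delta d^{-\delta}$ for every $\delta>0$.

Apply Proposition \ref{prop:desc}, and let $E$ and $\tau$ be as in Lemma \ref{lem:qA}. Points of $E$ are $a$-branching at scale $r_k$, so $V_{r_k}\lesssim r_k^{-\delta}$ on $E$. Thus
\[
\Pi_{k,l}\le Cr_k^{-b\delta}(r_l/r_k)^A\quad\text{on }E.
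\]
Choose the least $l\ge k$ for which the right side is at most $\tau$. By \eqref{eq:qA},
\[
N(E,r_l)\lesssim r_k^{-\delta}(r_k/r_l)\lesssim r_k^{-\delta(1+b/A)}\tau^{-1/A}.
\]
Lemma \ref{lem:qA} gives $\dim_{qA}(X,d')\le1/A$, and $A$ is arbitrary.

Now consider $E_\beta$. Its box-counting dimension is $1/(1+\beta)$, so its conformal Assouad spectrum vanishes by Theorem \ref{th:zero}. Let $d'$ be quasisymmetrically equivalent to the Euclidean metric. Put $x_m=m^{-\beta}$ and $R_j=d'(x_{2^j},x_{2^{j+1}})$. By Lemma \ref{lem:pairs}, $R_{j+1}\approx R_j$, so $R_j$ decays at most exponentially.

For $2^j\le m<2^{j+1}$ and $0\le i\le j$ we have $|x_m-x_{m+2^i}|\approx2^{i-j(\beta+1)}$. Hence there is an integer $h$ such that
\[
d'(x_m,x_{m+2^i})\le\tfrac12d'(x_m,x_{m+2^{i+h}})\qquad(0\le i\le j-h).
\]
Iterating gives $d'(x_m,x_{m+1})\le\eps_jR_j$, where $\eps_j=C2^{-j/h}$.

The distances $d'(x_{2^j},x_m)$ thus pass from $0$ to $R_j$ in increments of at most $\eps_jR_j$. It follows that
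\[
N'\big(B'(x_{2^j},R_j),\eps_jR_j\big)\gtrsim1/\eps_j.
\]
For some $c>0$ and all large $j$ we have $\eps_j\le R_j^c$. So $\dim_A^\theta(E_\beta,d')\ge1$ for $\theta=1/(1+c)$. Since $E_\beta\subset\R$, we conclude that $C\dim_{qA}E_\beta=1$. \qed

\section{Contracting densities and the full range of values}\label{sec:range}

We prove Theorem \ref{th:range}. All metrics are normalised to have diameter one.

\subsection{From a density to a metric}

Let $V$ be $s$-contracting and let $\delta>0$. Choose $a\ge400$ so large that $\Mod_s^V(x,y;\eps)<\delta V(x,y)$ whenever $\eps\le50/a$.

Fix $k\ge1$ and write $r=r_{k-1}$. Call $u\in X_{r/100}$ \emph{active} if some point $u'$ has $R_u:=d(u,u')\in[r/50,r/40]$. For active $u$, choose a function $\rho_u$ on the edges of $G_{r_k}$, admissible for the modulus at the pair $(u,u')$, with
\[
\sum_e\rho_u(e)^sV(e)\le\delta V(u,u').
\]
We may assume that $\rho_u\le1$ and that $\rho_u$ vanishes on edges not meeting $B(u,2R_u)$.

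For $y\in X$ choose $\bar y\in X_{r_k}$ within $r_k$ of $y$. With $\kappa>0$ to be fixed below, put $\sigma_k=\max\{\tau_k,\lambda_k\}$, where $\max\emptyset=0$ and
\begin{align*}
\tau_k(y)&=\tfrac12\max\{\rho_u(e):u\text{ active},\ \bar y\in e\},\\
\lambda_k(y)&=\min\Big\{\tfrac12,\ \kappa\inf_{v,w\in B(y,2r)}\big(V_r(v)/V_{r_k}(w)\big)^{1/s}\Big\}.
\end{align*}
Positivity and (W2) follow from \eqref{eq:Vr}.

A path as in (W1) contains two disjoint subpaths, each with endpoints at distance at least $r/5$. Take one of them, and choose $u\in X_{r/100}$ within $r/100$ of its first point. Its steps have length at most $r/200$, so $u$ is active. The corresponding points $\bar y_i$ form a walk in $G_{r_k}$ from $B(u,R_u)$ to the complement of $B(u,2R_u)$. The sum of $\tau_k$ along each subpath is therefore at least $\frac12$, which proves (W1).

Let $d'$ be the metric of Proposition \ref{prop:metric}. Choose nested maximal $r_k$-separated sets $Y_k$, and regard their points as the vertices of generation $k$ of a forest. Give each $w\in Y_k$ a parent in $Y_{k-1}$ within distance $r_{k-1}$, namely $w$ itself when possible. The closure $S_w$ of the set of descendants of $w$ lies in $B(w,2r_k)$. Since $X$ is doubling, these sets form a tree of cells with the overlap property of Lemma \ref{lem:tree}.

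Put $W(w)=\sup_{B(w,8r_k)}\sigma_k$. We claim that $\delta$ and $\kappa$ can be chosen so that
\begin{equation}\label{eq:lyap}
\sum_{w\text{ child of }v}W(w)^sV_{r_k}(w)\le\tfrac12V_{r_{k-1}}(v)\qquad(v\in Y_{k-1}).
\end{equation}
First, on $B(w,8r_k)$ we have
\[
\tau_k^s\le\sum_u\ \sum_{e:\,d(w,e)\le9r_k}\rho_u(e)^s.
\]
For these edges $V_{r_k}(w)\lesssim V(e)$, and each edge occurs for boundedly many $w$. Only the boundedly many $u\in B(v,2r)$ contribute, and for them $V(u,u')\lesssim V_r(v)$. So $\tau_k$ contributes at most $C\delta V_r(v)$ to \eqref{eq:lyap}, with $C$ independent of $a$. Take $\delta=1/(4C)$, which fixes $a$.

Second, $\lambda_k^sV_{r_k}(w)\le\kappa^sV_r(v)$ on $B(w,8r_k)$. The number of children is bounded in terms of $a$, so a small $\kappa$ completes the proof of \eqref{eq:lyap}.

Iterating \eqref{eq:lyap} gives, for $v\in Y_k$,
\begin{equation}\label{eq:sum}
\sum_{l\ge k}\ \sum_{w\in Y_l\text{ below }v}W(S_v,S_w)^sV_{r_l}(w)\le2V_{r_k}(v).
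\end{equation}
In case (b) it follows that $Z(S_v)\le2V_{r_k}(v)/\inf V$, so $\ubd(X,d')\le s$ by Lemma \ref{lem:tree}.

In case (c), uniform perfectness makes every point $t$-branching at every scale $r\le1$, for a fixed $t$. Hence $V_{r_k}\le C_\delta r_k^{-\delta}$ for every $\delta>0$, and the same lemma gives $\dim_{qA}(X,d')\le s$.

In case (a), \eqref{eq:sum} and \eqref{eq:metric} give
\[
\sum_l\sum_{w\in Y_l}(\diam'S_w)^sV_{r_l}(w)<\infty.
\]
For each $m$, the points lying in infinitely many cells with $V_{r_l}(w)\ge1/m$ therefore form a set of zero $s$-dimensional Hausdorff measure. By \eqref{eq:Vr}, every non-isolated point belongs to one of these sets. The isolated points are countable, so $\dim_H(X,d')\le s$.

\subsection{From a metric to a density}

Let $d'\sim d$, and suppose that the relevant dimension of $(X,d')$ is less than $\beta$, where $\beta<s$. Fix $D>\dim_A(X,d)$ and a finite nonzero measure $\nu$ on $X\times[0,\infty)$. Put
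\[
H=d^DU_D^\nu,\qquad V=H/(d')^\beta,
\]
where the potential is formed with $d$. We first show that $V$ is $s$-contracting for every choice of $\nu$.

Let $R=d(x,y)$, and let $\cE$ be the set of edges of $G_{\eps R}$ that meet $B(x,2R)$. For every $(z,h)$,
\[
\sum_{e\in\cE}\Big(1+\frac{h+d(z,e)}{4\eps R}\Big)^{-D}\lesssim\Big(1+\frac{h+d(z,x)}{R}\Big)^{-D}.
\]
Indeed, if $h+d(z,x)\le6R$, sum over dyadic shells about $z$ and use $D>\dim_AX$. Otherwise there are $O(\eps^{-D})$ terms, each of size $O((\eps R/(h+d(z,x)))^D)$. Integration gives $\sum_{\cE}H(e)\lesssim H(x,y)$.

By Lemma \ref{lem:pairs}(a) and the triangle inequality for $d'$, the function $\rho(e)=Cd'(e)/d'(x,y)$ on $\cE$ is admissible for a suitable constant $C$. Lemma \ref{lem:pairs}(b) then gives
\[
\Mod_s^V(x,y;\eps)\lesssim\sum_{e\in\cE}\frac{d'(e)^{s-\beta}H(e)}{d'(x,y)^s}\lesssim\eta(8\eps)^{s-\beta}V(x,y).
\]
So $V$ is $s$-contracting. It remains to choose $\nu$.

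(a) For each $i$, cover $X$ by $d'$-balls $B'(z,t)$ with $t>0$ and $\sum t^\beta\le2^{-i}$. Let $\nu$ place mass $t^\beta$ at $(z,0)$ for each ball. Every $x$ has arbitrarily small $t$ with $\nu(B'(x,t)\times\{0\})\ge t^\beta$. If $x$ is not isolated, choose $y\in B'(x,t)$ with $d(x,y)\ge\frac12\sup_{B'(x,t)}d(x,\cdot)$. Then $H(x,y)\ge3^{-D}t^\beta$, so $V(x,y)\ge3^{-D}$.

(b) Form $\mu_\beta$ for the metric $d'$. Obtain $\nu$ by moving each atom $(z,2^{-j})$ to $(z,h)$, where $h=\sup_{B'(z,2^{-j})}d(z,\cdot)$. Given $x\ne y$, choose an atom with $d'(x,z)\le2^{-j}\le d'(x,y)<2^{1-j}$. Quasisymmetry gives $h+d(x,z)\lesssim d(x,y)$. Hence $H\gtrsim(d')^\beta$, that is, $\inf V>0$.

(c) Use the same $\nu$. Since $X$ is uniformly perfect, so is $(X,d')$, and we may take $\eta(t)=C\max\{t^L,t^{1/L}\}$ for some $L\ge1$ \cite[Theorem 11.3]{H}. In particular $d'\gtrsim d^L$. Increase $D$ so that $D>L\beta$.

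Let $r=d(x,y)\le R$. An atom with $h+d(x,z)\le R$ satisfies $B'(z,2^{-j})\subset B(x,R)$. By uniform perfectness,
\[
2^{-j}+d'(x,z)\lesssim\diam'B(x,R)\lesssim(R/r)^Ld'(x,y).
\]
By \eqref{eq:mass}, such atoms have total mass $\lesssim(R/r)^{L\beta}d'(x,y)^{\beta-\delta}$. Summing over dyadic $R\ge r$ gives $H\lesssim(d')^{\beta-\delta}$, and so $V\lesssim d^{-L\delta}$. This completes the proof of Theorem \ref{th:range}. \qed

\subsection{A self-affine example}

Binder, Hakobyan and Li \cite{BHL} proved that full Bedford--McMullen carpets with uniform fibres are minimal for conformal Hausdorff dimension. Uniformity of the fibres cannot be dropped.

\begin{example}\label{ex:BM}
Let $E$ be the attractor of the maps $(x,y)\mapsto((x+i)/3,(y+j)/5)$, where
\[
(i,j)\in\{(0,1),(0,3),(1,1),(2,1),(2,3)\}.
\]
Every column is occupied, and $\dim_HE=\log_3(1+2^{1+\log_53})>1.3$ by \cite{McM}. We show that $C\dim_HE=C\ubd E=1$. The lower bound holds because $E$ contains a horizontal segment.

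Given $s>1$, choose $0<\eps<\frac13$ with $\vartheta:=4\eps^s+(1-2\eps)^s<1$. Let $\mu$ be the Bernoulli measure on $[0,1]$ with ternary digit weights $(\eps,1-2\eps,\eps)$, which is doubling. Use the maximum norm, take $a=3^N$ with $N$ large, and put
\[
\sigma_k(x,y)=C_1\,\mu(B(x,r_k))/\mu(B(x,r_{k-1})).
\]
Constants in this example are independent of $N$. We have $\eps^N\lesssim\sigma_k\lesssim(1-2\eps)^N$, so $\sigma_k\le\frac12$ and (W2) holds.

The second coordinates of $E$ lie in a uniformly disconnected Cantor set, so they vary by $O(r_k)$ along a $2r_k$-path. Stop a path as in (W1) when it first reaches distance $r_{k-1}/2$ from its start. The intervals $B(x_i,r_k)$ then cover an interval of length $r_{k-1}/2$, and doubling gives (W1) for a suitable $C_1$.

Take the cylinder sets of generation $kN$ as the cells of $\cT_k$. By doubling, $W$ can be taken to be $C$ times the product of the weights of the last $N$ digits. Then $Z(E)=\sum_k(C^s\vartheta^N)^k<\infty$ for large $N$, and Lemma \ref{lem:tree} gives $C\ubd E\le s$.
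\end{example}

\section{Mandelbrot percolation}\label{sec:perc}

A metric of small Hausdorff dimension gives cheap weights spread over many scales. We convert these into cheap weights on a single scale, and then apply Proposition \ref{prop:metric}. The conversion by repeated substitution is an idea of Eriksson-Bique \cite{EB}. The difficulty here is that the weights depend on the sample and may concentrate where it is unusually thick.

\subsection{Discrete moduli}

Use the maximum norm on $\R^n$. Let $\cD_k$ be the family of closed $M$-adic cubes of side $M^{-k}$. Write $g(Q)=k$ for $Q\in\cD_k$, write $tQ$ for the concentric dilate, and put $Q_0=[0,1]^n$.

Mark each cube of positive generation in $\R^n$ as retained with probability $p$, independently. Let $F_{k,l}$ be the union of those cubes of $\cD_l$ that are retained together with all their ancestors of generation greater than $k$. Let $F_l$ be the union of the cubes forming $F_{0,l}$ that lie in $Q_0$. Then $F=\bigcap_lF_l$.

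A \emph{weight} is a nonnegative function $\rho$ on cubes. Put
\[
\ell_\rho(\gamma)=\sum\{\rho(Q):\gamma\text{ meets the interior of }3Q\}.
\]
This is lower semicontinuous under Hausdorff convergence of $\gamma$. We call $\rho$ \emph{admissible} for a family if $\ell_\rho\ge1$ on that family. We often use the inequality
\begin{equation}\label{eq:holder}
\Big(\sum x_i\Big)^s\le\sum(x_i/w_i)^s\qquad\Big(x_i\ge0,\ w_i>0,\ \sum w_i\le1\Big).
\end{equation}

For $Q\in\cD_k$ and $l\ge k+3$, let $\Gamma_l(Q)$ be the family of $2M^{-l}$-paths in $F_{k,l}\cap6Q$ that start in $3Q$ and end outside $5Q$. These families decrease with $l$, and their members have diameter greater than $M^{-k}$. Any $2M^{-l}$-path in $F_{k,l}$ that meets $3Q$ and is not contained in $5Q$ contains a member of $\Gamma_l(Q)$, up to reversal.

For fixed $s>0$, let $m_l(Q)$ be the minimum of $\sum\rho(Q')^s$ over weights on $\cD_l$ admissible for $\Gamma_l(Q)$. A minimiser is supported on cubes in $7Q$. The family $\Gamma_l(Q)$ depends only on the marks of cubes in $7Q$ of generations $k+1,\dots,l$.

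Suppose that $\rho$ is admissible for $\Gamma_l(Q)$ and is supported on generations $k+3,\dots,l-3$. Then
\begin{equation}\label{eq:subst}
m_l(Q)\le\sum_{Q'}\big(7^n(g(Q')-k)^2\rho(Q')\big)^s\,m_l(Q').
\end{equation}
To see this, let $\rho_{Q'}$ be a minimiser for $m_l(Q')$. A path of $\Gamma_l(Q)$ that meets $3Q'$ is too large to lie in $5Q'$. Hence $\sum\rho(Q')\rho_{Q'}$ is admissible for $\Gamma_l(Q)$. A given cube lies in $7Q'$ for at most $7^n$ cubes $Q'$ of each generation, so \eqref{eq:holder} gives \eqref{eq:subst}.

\subsection{Thin sets and the lower bound}

For $s,c>0$, call a compact set $K\subset\R^n$ \emph{$(s,c)$-thin} if there is a weight $\rho$ of finite \emph{cost} $\sum\rho(Q)^sM^{cg(Q)}$ with $\ell_\rho(\gamma)=\infty$ for every nondegenerate continuum $\gamma\subset K$.

Thinness persists on passing to subsets, increasing $s$ or decreasing $c$. It is invariant under the homotheties between $M$-adic cubes. It also passes to finite unions. Indeed, by Baire's theorem and boundary bumping, a nondegenerate continuum in a finite union of compact sets has a nondegenerate subcontinuum in one of them.

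\begin{lem}\label{lem:finite}
Let $K_1\supset K_2\supset\cdots$ be compact sets with intersection $K$. Then $K$ is $(s,c)$-thin if and only if for every $\eps>0$ there are $J$ and a weight of cost at most $\eps$, supported on generations in $[1/\eps,J]$, that is admissible for the $2M^{-J}$-paths in $K_J$ of diameter at least $\eps$.
\end{lem}

\begin{proof}
Suppose that $\rho$ witnesses thinness. After discarding finitely many generations, we may assume that $\rho$ has cost at most $\eps$ and vanishes on generations below $1/\eps$. Suppose that for every $J$ its truncation at generation $J$ fails to be admissible on some path $\gamma_J$. A subsequence of these paths converges to a nondegenerate continuum $\gamma\subset K$. Lower semicontinuity gives $\ell_\rho(\gamma)\le1$, a contradiction.

Conversely, add the weights corresponding to $\eps=2^{-i(s+1)}$, $i\ge1$. The sum has finite cost by \eqref{eq:holder}. It gives every nondegenerate continuum in $K$ infinite length, since any two points of a continuum are joined in it by paths with arbitrarily small steps.
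\end{proof}

\begin{lem}\label{lem:thin}
If $K\subset\R^n$ is compact and $C\dim_HK<s$, then $K$ is $(s,c)$-thin for some $c>0$.
\end{lem}

\begin{proof}
Choose a quasisymmetrically equivalent metric $d'$ with $\dim_H(K,d')<\beta<s$, and put $\omega(Q)=\diam'(K\cap3Q)$. Let $K_\delta$ be the union of the continua in $K$ of diameter at least $\delta$.

For $x\in K_\delta$, every number in $(0,\delta/2]$ is the distance from $x$ to a point of $K$. Iterate the quasisymmetry inequality along a geometric sequence of such distances, with a ratio $t$ for which $\eta(t)\le\frac12$. This gives
\[
\omega(Q)\le C_\delta M^{-c'g(Q)}\quad\text{whenever $Q$ meets $K_\delta$},
\]
where $c'>0$ is independent of $\delta$. Put $c=c'(s-\beta)$.

Cover $K_\delta$ by $d'$-balls $B_i=B'(x_i,u_i)$ with $x_i\in K_\delta$, $u_i>0$ and $\sum u_i^\beta$ small. Let $g_i$ be the largest integer such that $|y-x_i|<M^{-g_i}$ for all $y\in B_i$, and choose $Q_i\in\cD_{g_i}$ containing $x_i$. Then $B_i$ lies in the interior of $3Q_i$. Maximality of $g_i$ gives $\omega(Q_i)\le2\eta(2M)u_i$.

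Let $\delta'=\min\{d'(x,y):|x-y|\ge\delta\}$. Consider the weight equal to $\omega/\delta'$ on the cubes $Q_i$ and zero elsewhere. By connectedness it is admissible for the continua in $K$ of diameter at least $\delta$. Its cost is at most $C_\delta'\sum u_i^\beta$, which is as small as we please. Add such weights over $\delta=1/i$, using \eqref{eq:holder}.
\end{proof}

By Lemma \ref{lem:finite}, the set of samples for which $F$ is $(s,c)$-thin is an event; let $q$ be its probability. The set $F$ is thin exactly when all its retained first-generation pieces are thin. Hence $q=(1-p+pq)^{M^n}$, and $q$ is either one or the extinction probability. Define
\[
s^*=\inf\{s>0:\text{for some $c>0$, $F$ is almost surely $(s,c)$-thin}\}.
\]
The empty set is thin. Applying Lemma \ref{lem:thin} with rational $s<s^*$ and rational $c$, we conclude that
\begin{equation}\label{eq:lower}
C\dim_HF\ge s^*\quad\text{almost surely on non-extinction.}
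\end{equation}

\subsection{From many scales to one}

\begin{prop}\label{prop:decay}
If $s>s^*$, then $\bE\,m_l(Q_0)\to0$ as $l\to\infty$.
\end{prop}

\begin{proof}
Choose $c>0$ so that $F$ is almost surely $(s,2c)$-thin. Fix $j_0\ge3$ with $M^{j_0}\ge100$, and put $\Lambda=(7M^{j_0})^n(7^nj_0^2)^sM^{cj_0}$.

Given $J$, call $Q\in\cD_k$ \emph{good} if some weight $\rho$, supported on cubes in $7Q$ of generations $k+3,\dots,k+J$, is admissible for $\Gamma_{k+J}(Q)$ and satisfies
\[
\sum_{Q'}\big(7^n(g(Q')-k)^2\rho(Q')\big)^sM^{c(g(Q')-k)}\le\Lambda^{-1}.
\]
Otherwise call $Q$ \emph{bad}. Badness depends only on marks in $7Q$, and its probability $q_J$ does not depend on $Q$. The set $\bigcap_JF_{0,J}\cap6Q_0$ lies in finitely many copies of $F$, so it is almost surely $(s,2c)$-thin. Lemma \ref{lem:finite} shows that $q_J\to0$.

Call $Q\in\cD_k$ \emph{exceptional} if some path in $\Gamma_{k+j_0}(Q)$ meets no good cube of generation $k+j_0$.

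Fix a large $l$ and put $u(Q)=M^{c(l-g(Q))}m_l(Q)$. Let $Q\in\cD_k$ with $k\le l-j_0-J-3$. Apply \eqref{eq:subst} to the weight equal to one on the cubes of $\cD_{k+j_0}$ in $7Q$. This gives $u(Q)\le\Lambda u(Q')$ for one of these cubes $Q'$.

If $Q$ is not exceptional, the good cubes alone carry an admissible weight. So either $u(Q)=0$, or we may take $Q'$ good. In the latter case, a second use of \eqref{eq:subst} gives $u(Q)\le u(Q'')$ for some $Q''\subset7Q'$ with $k+j_0<g(Q'')\le l-3$.

Starting from $Q_0$ and repeating, we obtain cubes $Q_0,Q_1,\dots,Q_I$ with $Q_{i+1}\subset8Q_i$ and $g(Q_{i+1})\ge g(Q_i)+j_0$. We stop when $u(Q_I)=0$ or $g(Q_I)>l-j_0-J-3$. In both cases $u(Q_I)\le C_J$. Hence
\begin{equation}\label{eq:pathwise}
m_l(Q_0)\le C_JM^{-cl}\Lambda^\xi,
\end{equation}
where $\xi$ is the number of exceptional cubes among $Q_0,\dots,Q_{I-1}$.

Let $y$ be a vertex of $Q_I$. Then $y\in M^{-l}\mathbb Z^n$, and $y\in9Q_i$ for every $i$. Suppose that $Q_i\in\cD_k$ is exceptional. The path witnessing this has a point at distance greater than $M^{-k}/2$ from $y$. A cube $Q_i^*\in\cD_{k+j_0}$ containing that point is bad, and
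\[
7Q_i^*\subset\{x:M^{-k}/4<|x-y|<8M^{-k}\}.
\]
These shells are disjoint for different $i$. So any prescribed configuration of $j$ such cubes is entirely bad with probability $q_J^j$.

There are at most $(10M^l)^n$ choices for $y$ and $2^l$ choices for the set of generations. There are at most $C_0=(16M^{j_0})^n$ choices for each cube. Therefore
\[
\mathbb P(\xi=j)\le(10M^l)^n\,2^l\,(C_0q_J)^j.
\]
Choose $\kappa>0$ with $\Lambda^\kappa=M^{c/2}$. Since $\Lambda$, $C_0$ and $\kappa$ do not depend on $J$, we can then choose $J$ so that $\Lambda C_0q_J\le\min\{\frac12,(2M^n)^{-1/\kappa}\}$. Splitting the expectation at $\xi=\kappa l$ gives $\bE\Lambda^\xi\le M^{cl/2}+C$. By \eqref{eq:pathwise}, $\bE\,m_l(Q_0)\lesssim M^{-cl/2}$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $\bE\,m_l(Q_0)\to0$ for the exponent $s$, then $C\dim_{qA}F\le s$ almost surely.
\end{prop}

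\begin{proof}
Choose an integer $h\ge2$ such that $\kappa:=h^{-s}$ satisfies $3^n\kappa\le\frac14$. Choose $j_1$ with $M^{j_1}\ge100h$. Let $N\ge j_1+3$ be large, let $0<\lambda<1/h$ be small, and put $a=M^N$.

For $Q\in\cD_{(k-1)N+j_1}$, choose a minimiser $\rho_Q$ for $m_{kN}(Q)$, as a function of the marks that determine $\Gamma_{kN}(Q)$. For $y\in\R^n$ define
\[
\sigma_k(y)=\max\Big\{\lambda,\ \frac1h\min\Big\{1,\sum_{Q\in\cD_{(k-1)N+j_1}}\ell_{\rho_Q}(\{y\})\Big\}\Big\}.
\]
Condition (W2) is clear. A path in $F$ as in (W1) has $h$ disjoint subpaths of diameter greater than $5M^{-j_1}r_{k-1}$. Each contains a member of some $\Gamma_{kN}(Q)$, and so contributes at least $1/h$. This proves (W1).

The sets $F\cap Q$, for $Q\in\cD_{kN}$ with $Q\subset Q_0$, form a tree of cells with the overlap property of Lemma \ref{lem:tree}. We take $W(Q)=\sup_{13Q}\sigma_k$, so that $W(Q)^s\le\kappa$.

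Let $P\in\cD_{(k-1)N}$. The values of $W$ on the children of $P$ depend only on marks in $3P$ of generations in $((k-1)N,kN]$. The sum defining $\sigma_k(y)$ has boundedly many nonzero terms $\rho_Q(Q')$, and each such term affects $W$ on boundedly many children. Thus
\[
\bE\sum_{Q\text{ child of }P}W(Q)^s\le\lambda^sM^{nN}+C\,\bE\,m_{N-j_1}(Q_0),
\]
with $C$ independent of $N$. Choose $N$, and then $\lambda$, so that the right side is at most $\kappa$.

Put $Z_0\equiv1$ and $Z_{i+1}(P)=\sum_QW(Q)^sZ_i(Q)$, summed over the children of $P$. Then $Z=\sum_iZ_i$. We bound the moments of $Z$ by an induction of the kind used by Kahane and Peyri\`ere \cite{KP}. Let $z_{i,b}=\sup_P\|Z_i(P)\|_{L^b}$ for integers $b\ge1$.

The variable $Z_i(Q)$ depends only on marks in $3Q$ of generation greater than $g(Q)$. So the variables $Z_i(Q)$ at the children of $P$ are jointly independent of the values of $W$ there. In particular $z_{i,1}\le\kappa^i$.

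Divide the children into $3^n$ classes, within each of which the cubes $3Q$ have disjoint interiors. The $Z_i(Q)$ in one class are independent. For $b\ge2$, expand the $b$th power of the sum over one class. The terms involving a single cube have total expectation at most $\kappa^bz_{i,b}^b$. There are at most $M^{nNb}$ other terms, each with expectation at most $z_{i,b-1}^b$. Minkowski's inequality gives
\[
z_{i+1,b}\le\tfrac14z_{i,b}+3^nM^{nN}z_{i,b-1}.
\]
By induction on $b$, we get $z_{i,b}\le C_b2^{-i}$. Hence $\sup_P\bE Z(P)^b<\infty$ for every $b$.

There are $r_k^{-n}$ cells in $\cT_k$, so
\[
\mathbb P\big(\max\nolimits_{\cT_k}Z>r_k^{-\delta}\big)\le C_b'r_k^{b\delta-n}.
\]
Take $b>n/\delta$ and apply the Borel--Cantelli lemma. Almost surely the hypotheses of Lemma \ref{lem:tree} hold, and so $\dim_{qA}(F,d')\le s$.
\end{proof}

\subsection{Proof of Theorem \ref{th:perc}}

Propositions \ref{prop:decay} and \ref{prop:upper} give $C\dim_{qA}F\le s^*$ almost surely. With \eqref{eq:lower} and \eqref{eq:order}, this proves the stated equalities. It also shows that
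\begin{equation}\label{eq:formula}
s^*=\inf\{s>0:\bE\,m_l(Q_0)\to0\text{ for the exponent }s\}.
\end{equation}

A totally disconnected compact set is $(s,c)$-thin for all $s$ and $c$. So $s^*=0$ if $F$ is almost surely totally disconnected. Otherwise, with positive probability $F$ contains a nondegenerate continuum, which has Hausdorff dimension at least one in every equivalent metric. Hence $s^*\ge1$. The inequality $s^*<\dim_HF$ is the theorem of Rossi and Suomala \cite{RS} quoted in the introduction. \qed

\section{Open questions and further comments}\label{sec:open}

Theorem \ref{th:zero} settles when the conformal intermediate dimensions and the conformal Assouad spectrum vanish. We have not characterised their nonzero values.

\begin{ques}
Is there a version of Theorem \ref{th:range} for $C\uid X$ or $C\dim_A^\theta X$ with $\theta$ fixed?
\end{ques}

Doubling plays no role in Sections \ref{sec:metric} and \ref{sec:zero}, but both directions of Theorem \ref{th:range} use it.

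\begin{ques}
What replaces Theorem \ref{th:range} for non-doubling spaces of finite box-counting dimension?
\end{ques}

Formula \eqref{eq:formula} does not evaluate $s^*$ outside the totally disconnected phase.

\begin{ques}
Does $s^*$ equal one at the connectivity threshold of Mandelbrot percolation? Is it greater than one above that threshold?
\end{ques}

\end{document}
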